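\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Fekete points for hyperbolic crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The limit distribution of Fekete points on a compact set is known when the exponents of the polynomials fill out the dilates of a convex body. We determine it for hyperbolic crosses. On a convex body in $\bbR^d$, or the closure of a bounded open semialgebraic set, Fekete points and optimal designs converge to an average of $d!$ measures, each built from the one-dimensional equilibrium measures of successive slices. The same holds for all interpolation nodes whose Lebesgue constants grow below a threshold, and the threshold is sharp. We also find the asymptotics of the Christoffel function and, on convex bodies, the local Paley--Wiener form of the reproducing kernel. Finally we show that, in contrast to total degree, sampling with distortion $\varepsilon$ requires oversampling by a factor of order $\varepsilon^{-2}$.
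\end{abstract}

\section{Introduction}

\subsection{Fekete Configurations and Bergman Measures}
Let $K\subset\bbR^d$, $d\geq 2$, be a compact set with non-empty interior. A finite set $\Lambda\subset\bbN_0^d$ is a \emph{lower set} if $\alpha\in\Lambda$ and $0\leq\alpha'\leq\alpha$ imply $\alpha'\in\Lambda$. We consider a sequence of lower sets $\Lambda_k$ with $N=N_k=|\Lambda_k|\to\infty$, and write $V_k$ for the complex span of the monomials $x^\alpha$, $\alpha\in\Lambda_k$. A \emph{Fekete configuration} is a point of $K^N$ which maximizes the modulus of the Vandermonde determinant
$$ D(x_1,\ldots,x_N)=\det\left(x_i^\alpha\right)_{1\leq i\leq N,\ \alpha\in\Lambda_k}. $$
Any configuration with $D\neq 0$ has Lagrange polynomials $\ell_i\in V_k$ and a \emph{Lebesgue constant} $\max_K\sum_i|\ell_i|$. For a Fekete configuration the latter is at most $N$.

Let $\nu$ be a finite measure on $K$ for which $L^2(\nu)$ induces a norm on $V_k$. An orthonormal basis $q_1,\ldots,q_N$ defines the reproducing kernel and the \emph{Bergman measure}
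$$ B_k(y,x)=\sum_{i=1}^N q_i(y)\overline{q_i(x)},\qquad \beta_k(\nu)=\frac1N B_k(x,x)\,\nu. $$
The function $1/B_k(x,x)$ is the \emph{Christoffel function}. The probability measure $\beta_k(\nu)$ is the distribution from which samples are drawn in optimally weighted least squares \cite{CM}. A probability measure maximizing the Gram determinant of the monomials in $V_k$ is called an \emph{optimal design}.

For polynomials of total degree at most $k$, Berman, Boucksom and Witt Nystr\"om \cite{BBWN} proved that Fekete configurations equidistribute to the pluripotential equilibrium measure of $K$. The same limit is obtained for interpolation nodes with subexponential Lebesgue constants, for Bergman measures under a Bernstein--Markov condition, and for optimal designs \cite{BBLW}. Bayraktar, Bloom and Levenberg \cite{BBL} extended the theory to exponents in the dilates of a convex body. These results rest on the inclusion $V_kV_l\subset V_{k+l}$. Levenberg and Wielonsky \cite{LW} began a study of dilates of non-convex bodies, where this inclusion fails.

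\subsection{Hyperbolic Crosses}
The standard index sets for approximating functions of mixed smoothness \cite{DTU} are the \emph{hyperbolic crosses}
\begin{equation}\label{eq:cross}
\Lambda_k=\Big\{\alpha\in\bbN_0^d:\ \prod_{j=1}^d(\alpha_j+1)\leq k\Big\}.
\end{equation}
They are not convex, and they are not the dilates of any body. Huang \cite{H} recently described total degree spaces on symmetric convex bodies as local Paley--Wiener spaces and derived sampling criteria from this description. The case of \eqref{eq:cross}, already on a box, is the first of the open problems listed in that paper. We will answer the following question on general domains.

\begin{question}\label{qu:main}
Do Fekete configurations and Bergman measures for hyperbolic crosses have a limit distribution? If so, what is it, and what is the local form of the reproducing kernel?
\end{question}

The answer involves only potential theory in one variable. If $E\subset\bbR$ is compact with non-empty interior, then its logarithmic equilibrium measure has a positive continuous density $\omega_E$ on $\inte E$. For instance,
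$$\omega_{[a,b]}(t)=\frac{1}{\pi\sqrt{(t-a)(b-t)}}.$$
Given a permutation $\sigma$ of $\{1,\ldots,d\}$ and $x\in\inte K$, put
$$ E_j^\sigma(x)=\left\{y_{\sigma(j)}:\ y\in K,\ y_{\sigma(i)}=x_{\sigma(i)}\text{ for all }i<j\right\}. $$
Thus we fix the first $j-1$ coordinates in the order $\sigma$ and project the resulting slice of $K$ to the next axis. Define
\begin{equation}\label{eq:rhosigma}
\rho_\sigma(x)=\prod_{j=1}^d\omega_{E_j^\sigma(x)}\left(x_{\sigma(j)}\right),
\end{equation}
and let $\rho_\sigma=0$ outside $\inte K$.

\begin{definition}
The set $K$ is \emph{admissible} if $\int\rho_\sigma\,dx=1$ for every $\sigma$.
\end{definition}

The property of hyperbolic crosses that we need is that the coordinates of a typical exponent have different orders of magnitude. For $\epsilon>0$ let
\begin{align*}
\Lambda_k^\sigma&=\{\alpha\in\Lambda_k:\ \alpha_{\sigma(1)}>\cdots>\alpha_{\sigma(d)}\},\\
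\Lambda_k^{\sigma,\epsilon}&=\{\alpha\in\Lambda_k:\ \alpha_{\sigma(j)}\geq N^\epsilon\alpha_{\sigma(j+1)}\text{ for }j<d,\ \ \alpha_{\sigma(d)}\geq N^\epsilon\}.
\end{align*}

\begin{definition}
The sequence $\Lambda_k$ has \emph{separated scales}, with weights $p_\sigma$, if $|\Lambda_k^\sigma|/N\to p_\sigma$ for every $\sigma$ and
$$ \lim_{\epsilon\to0}\liminf_{k\to\infty}\frac1N\sum_\sigma|\Lambda_k^{\sigma,\epsilon}|=1. $$
In this case $\sum_\sigma p_\sigma=1$, and we write $\rho=\sum_\sigma p_\sigma\rho_\sigma$.
\end{definition}

\begin{lemma}\label{lem:examples}
Convex bodies and closures of bounded open semialgebraic sets are admissible. The hyperbolic crosses \eqref{eq:cross} have separated scales, with $p_\sigma=1/d!$ for all $\sigma$.
\end{lemma}

The proof applies equally to the dyadic crosses used for sparse grids. The boxes $0\leq\alpha_j\leq k^{a_j}$ with $a_1>\cdots>a_d>0$ also have separated scales, with all the weight on one permutation.

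Our main result is the following. By $L_k\leq\exp(N^{o(1)})$ we mean that for every $\delta>0$ we have $L_k\leq\exp(N^\delta)$ when $k$ is large. We write $\|\cdot\|_K$ for the supremum norm on $K$.

\begin{theorem}\label{thm:main}
Assume $K$ is admissible and $\Lambda_k$ has separated scales. Let $\nu_k$ be probability measures on $K$ such that
\begin{equation}\label{eq:BM}
\|p\|_K\leq L_k\|p\|_{L^2(\nu_k)}\ \text{ for all }p\in V_k,\qquad L_k\leq\exp(N^{o(1)}).
\end{equation}
Then $\beta_k(\nu_k)\to\rho\,dx$ weakly. In particular, $\rho\,dx$ is the weak limit of
\begin{itemize}
\item the empirical measures $\frac1N\sum_i\delta_{x_i}$ of any sequence of Fekete configurations;
\item the empirical measures of any sequence of interpolation nodes with Lebesgue constants at most $\exp(N^{o(1)})$;
\item any sequence of optimal designs.
\end{itemize}
\end{theorem}

For hyperbolic crosses on the cube, the limit is the product of arcsine laws. On the unit disc it has density
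$$ \rho(x)=\frac{1}{2\pi^2\sqrt{1-|x|^2}}\left(\frac1{\sqrt{1-x_1^2}}+\frac1{\sqrt{1-x_2^2}}\right). $$
The pluripotential equilibrium measure of the disc has density $1/(2\pi\sqrt{1-|x|^2})$. So the two limits differ, and the ratio of their densities is unbounded.

The growth condition in Theorem~\ref{thm:main} is much stronger than the subexponential growth which suffices for total degree. It cannot be relaxed.

\begin{theorem}\label{thm:sharp}
Let $K=[-1,1]^d$ and let $\Lambda_k$ be given by \eqref{eq:cross}. For every $\delta>0$ there is a sequence of interpolation nodes whose Lebesgue constants are at most $\exp(N^\delta)$ for large $k$, and whose empirical measures have no subsequence converging to $\rho\,dx$.
\end{theorem}

\subsection{Christoffel Functions and the Local Spectrum}
For $\Gamma\subset\bbN_0^d$ and $b\in(0,\infty)^d$, let
$$ [\Gamma,b]=\left\{\xi\in\bbR^d:\ \left(\lfloor|\xi_1|/b_1\rfloor,\ldots,\lfloor|\xi_d|/b_d\rfloor\right)\in\Gamma\right\}. $$
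For $x\in\inte K$, define $b^\sigma=b^\sigma(x)$ by $b^\sigma_{\sigma(j)}=\pi\,\omega_{E^\sigma_j(x)}(x_{\sigma(j)})$. We call
$$ A_k(x)=\bigcup_\sigma\,[\Lambda_k^\sigma,b^\sigma(x)] $$
the \emph{local spectrum} at $x$. For \eqref{eq:cross}, this is a hyperbolic cross in frequency space which is stretched differently in each of the $d!$ sectors.

\begin{theorem}\label{thm:kernel}
Assume $K$ is admissible and $\Lambda_k$ has separated scales. Let $w$ be positive and continuous on $K$, and let $B_k$ be the reproducing kernel for $\nu=w\,dx|_K$. Then
\begin{equation}\label{eq:diag}
\frac1N\,w(x)B_k(x,x)\to\rho(x)
\end{equation}
in $L^1(K)$. If $K$ is convex, the convergence is also locally uniform in $\inte K$. At every $x\in\inte K$ where \eqref{eq:diag} holds,
\begin{equation}\label{eq:offdiag}
\frac1N\int_K\left|w(x)B_k(y,x)-\frac1{(2\pi)^d}\int_{A_k(x)}e^{i\xi\cdot(y-x)}d\xi\right|^2dy\to0.
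\end{equation}
\end{theorem}

Both terms in \eqref{eq:offdiag} have squared norm of order $N$, so the statement identifies the kernel to leading order. Together, Theorem~\ref{thm:main} and Theorem~\ref{thm:kernel} answer Question~\ref{qu:main}. For total degree, asymptotics of this type go back to work on model domains, see \cite{KL} and the references in \cite{H}.

\subsection{Stable Sampling}
Let $\nu=w\,dx|_K$ as above. We say that points $x_1,\ldots,x_M\in K$ with weights $\lambda_i>0$ \emph{sample $V_k$ with distortion $\varepsilon$} if
\begin{equation}\label{eq:MZ}
\Big|\sum_{i=1}^M\lambda_i|p(x_i)|^2-\|p\|^2_{L^2(\nu)}\Big|\leq\varepsilon\|p\|^2_{L^2(\nu)}\quad\text{for all }p\in V_k.
\end{equation}
By the theorem of Batson, Spielman and Srivastava \cite{BSS}, this is possible with $M\leq CN/\varepsilon^2$ for any space of polynomials. For total degree the dependence on $\varepsilon$ is unnecessary: Tchakaloff's theorem, applied in twice the degree, gives distortion zero with $M\leq 2^dN$. Hyperbolic crosses behave differently.

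\begin{theorem}\label{thm:sampling}
Let $K$ be any compact set with non-empty interior, let $w$ be positive and continuous on $K$, and let $\Lambda_k$ be given by \eqref{eq:cross}. There is $c>0$, depending only on $K$ and $w$, with the following property. If $0<\varepsilon<1/2$ and $k\geq k_0(\varepsilon)$, then \eqref{eq:MZ} implies
$$ M\geq cN/\varepsilon^2. $$
\end{theorem}

Hence the least number of points has order exactly $N/\varepsilon^2$. In particular, asymptotically isometric sampling in the sense of \cite{H} is impossible with any bounded redundancy $M/N$. Lower bounds of this order for graph sparsifiers are proved in \cite{BSS}.

\subsection{Organisation of the paper}
Section~\ref{sec:packets} contains the main construction. We show that a plane wave with frequency in the bulk of $A_k(x)$, multiplied by a fixed window around $x$, is extremely close on $K$ to an element of $V_k$. The approximant is a product of polynomials in one variable. Each factor is only controlled on a neighbourhood of one slice of $K$. Elsewhere it may grow exponentially, but this growth is beaten by the decay of the earlier factors, whose degrees are much larger.

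The number of wave packets obtained in this way turns out to be asymptotically equal to $N$, so only lower bounds need to be proved. In Section~\ref{sec:equi} we deduce Theorem~\ref{thm:main} by a dimension count of the kind introduced by Landau \cite{La}, and we prove Theorem~\ref{thm:sharp}. Theorem~\ref{thm:kernel} is proved in Section~\ref{sec:kernel} and Theorem~\ref{thm:sampling} in Section~\ref{sec:sampling}.

\begin{remark}
Polynomial wave packets are also used in \cite{H}, where they are products of Chebyshev ridge polynomials and the local spectrum is a convex body. Arguments of Landau type were applied to Fekete points by Marzo and Ortega-Cerd\`a \cite{MO}. The triangular structure of \eqref{eq:rhosigma} has a counterpart in optimal transport: when the coordinates in a quadratic cost are given widely separated weights, optimal maps converge to the Knothe--Rosenblatt rearrangement \cite{CGS}.
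\end{remark}

\begin{remark}
We do not treat compact subsets of $\bbC^d$, or pointwise convergence in \eqref{eq:diag} for non-convex $K$. Theorem~\ref{thm:sampling} also leaves open whether $N+o(N)$ points can sample a hyperbolic cross with a bounded, but possibly large, condition number.
\end{remark}

\section{Polynomial Wave Packets}\label{sec:packets}
Throughout, $c$ and $C$ denote positive constants which do not depend on $k$ and may change from line to line.

\subsection{Equilibrium densities and dyadic blocks}
We recall some standard facts from potential theory in the plane (see \cite{R}). Let $E\subset\bbR$ be compact with non-empty interior, and let $g_E$ be the Green function of $\bbC\setminus E$ with pole at infinity. It vanishes continuously on $\inte E$ and extends harmonically across $\inte E$ by odd reflection. For $a\in\inte E$,
\begin{equation}\label{eq:normal}
\partial_yg_E(a+i0)=\pi\,\omega_E(a).
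\end{equation}
If $E\subset E'$, then $g_{E'}\leq g_E$, and hence $\omega_{E'}\leq\omega_E$ on $\inte E$.

Let $E^h$ be the closed $h$-neighbourhood of $E$ in $\bbR$. It is a finite union of intervals. As $h\downarrow0$, the functions $g_{E^h}$ increase to $g_E$ on $\bbC\setminus E$. Their odd reflections are uniformly bounded harmonic functions in a disc around $a$, so their derivatives converge. Therefore
\begin{equation}\label{eq:outer}
\omega_{E^h}(a)\to\omega_E(a)\quad\text{as }h\downarrow0.
\end{equation}

By compactness of $K$, for every $x\in\inte K$ and $h>0$ there is $r>0$ such that
\begin{equation}\label{eq:usc}
y\in K,\ \ |y_{\sigma(i)}-x_{\sigma(i)}|\leq r\text{ for all }i<j\quad\Longrightarrow\quad y_{\sigma(j)}\in E^\sigma_j(x)^h.
\end{equation}
Combining \eqref{eq:usc} with monotonicity and \eqref{eq:outer}, we see that every factor in \eqref{eq:rhosigma} is lower semicontinuous on $\inte K$. In particular $\rho_\sigma$ is measurable. If $K$ is convex, then $E_j^\sigma(x)$ is an interval whose endpoints are convex or concave functions of $x$, so $\rho_\sigma$ is continuous on $\inte K$.

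For $n\in\bbN_0^d$, the \emph{dyadic block} of index $n$ is the set of $\alpha$ with $2^{n_j}\leq\alpha_j+1<2^{n_j+1}$ for all $j$. It has $2^{|n|}$ elements, where $|n|=\sum_j n_j$. Put $L=\lfloor\log_2k\rfloor$. The cross \eqref{eq:cross} contains all blocks with $|n|\leq L-d$ and meets only blocks with $|n|\leq L$. It follows that
\begin{equation}\label{eq:size}
c\,2^LL^{d-1}\leq N\leq C\,2^LL^{d-1}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
For the first assertion we may take $\sigma$ to be the identity. Let $K_j$ and $U_j$ be the projections of $K$ and $\inte K$ to the first $j$ coordinates. Then $U_j$ is open and convex or semialgebraic, and $K_j$ is its closure. Hence $K_j\setminus U_j$ is a null set.

The fibre of $K_j$ over a point of $U_{j-1}$ is a finite union of intervals and points, and it has non-empty interior. Its equilibrium density therefore has integral one. For almost every point of $U_{j-1}$, the fibres of $K_j$ and $U_j$ differ by a null set. By induction on $j$ and Fubini's theorem, the product of the first $j$ factors in \eqref{eq:rhosigma} has integral one over $U_j$. The case $j=d$ is admissibility.

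For the second assertion, suppose that $\alpha\in\Lambda_k$ belongs to no $\Lambda_k^{\sigma,\epsilon}$ and that $k$ is large. The index $n$ of its block then satisfies $n_j\leq C\epsilon L$ for some $j$, or $|n_i-n_j|\leq C\epsilon L$ for some $i\neq j$. For each value of $|n|\leq L$ there are at most $C\epsilon L^{d-1}$ such indices. By \eqref{eq:size}, there are at most $C\epsilon N$ such exponents, with $C$ independent of $\epsilon$. By symmetry, the sets $\Lambda_k^\sigma$ all have the same size. This proves the lemma.
\end{proof}

\subsection{Wave packets in one variable}
Fix $0<\gamma<1$ and define $s>0$ by $s/(s+1)=\gamma$. Let
$$ \psi_\gamma(u)=\exp\left(2-(1+u)^{-s}-(1-u)^{-s}\right)\quad\text{for }-1<u<1, $$
and let $\psi_\gamma=0$ on the rest of $\bbR$. This function is continuous, $\psi_\gamma(0)=1$, and $0<\psi_\gamma\leq1$ on $(-1,1)$.

\begin{lemma}\label{lem:oneD}
Let $E\subset\bbR$ be a finite union of compact intervals of positive length. Let $a\in\inte E$ and $0<b<\pi\omega_E(a)$. For every sufficiently small $r>0$ there are $c,C>0$ with the following property. If $n\geq1$ and $|\xi|\leq bn$, then there is a polynomial $p$ of degree at most $n$ such that
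$$ \sup_{t\in E}\left|p(t)-\psi_\gamma\left(\frac{t-a}{r}\right)e^{i\xi t}\right|\leq C\exp(-cn^\gamma). $$
\end{lemma}

\begin{proof}
Write $f(t)=\psi_\gamma((t-a)/r)e^{i\xi t}$. By the Hahn--Banach theorem it suffices to bound $|\int f\,d\lambda|$, where $\lambda$ is a complex measure on $E$ of total variation at most one which annihilates the polynomials of degree at most $n$. Let
$$ F(z)=\int\frac{d\lambda(t)}{z-t},\qquad z=x+iy\notin E. $$
Then $|F(z)|\leq1/\dist(z,E)$, and $F(z)=O(|z|^{-n-2})$ at infinity.

Comparison with the Green functions of the components of $E$ gives $g_E(z)\leq C\dist(z,E)^{1/2}$. The function $\log|F|+ng_E$ is subharmonic on the set where $\dist(z,E)>n^{-2}$. It tends to $-\infty$ at infinity and is at most $2\log n+C$ on the boundary of this set. The maximum principle gives the same bound inside. On the complement we have $ng_E\leq C$ and $|F|\leq1/|y|$. Consequently
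\begin{equation}\label{eq:Cauchy}
|F(z)|\leq C\left(n^2+|y|^{-1}\right)e^{-ng_E(z)}\quad\text{for }y\neq0.
\end{equation}

Choose $b'$ with $b<b'<\pi\omega_E(a)$. By \eqref{eq:normal}, if $r$ is small then $g_E(z)\geq b'|y|$ for $|z-a|\leq r$. Let $\vartheta=\min\{\pi/4,\pi/(3s)\}$, and let $R$ be the rhombus with vertices $a\pm r$ and $a\pm ir\tan\vartheta$. For $z\in R$ other than the real vertices, $u=(z-a)/r$ satisfies $|\arg(1\pm u)|\leq\vartheta$, and so
$$\operatorname{Re}\,(1\pm u)^{-s}\geq\tfrac12|1\pm u|^{-s}.$$
Hence $f$ extends holomorphically to the interior of $R$ and continuously to $R$. On $\partial R$ the distance to the nearer real vertex is $|y|/\sin\vartheta$, which gives
\begin{equation}\label{eq:window}
|f(z)|\leq C\exp\left(-c|y|^{-s}+bn|y|\right)\quad\text{on }\partial R.
\end{equation}

Cauchy's formula shows that
$$ f(t)=\frac1{2\pi i}\int_{\partial R}\frac{f(z)}{z-t}\,dz $$
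for all real $t\neq a\pm r$; both sides vanish outside $R$. Since $|z-t|\geq|y|$ and $|f(z)|/|y|$ is bounded on $\partial R$, the identity extends to $t=a\pm r$ and we may integrate it against $\lambda$. Using \eqref{eq:Cauchy} and \eqref{eq:window}, we get
$$ \left|\int f\,d\lambda\right|\leq\frac1{2\pi}\int_{\partial R}|fF|\,|dz|\leq Cn^2\sup_{y>0}\exp\left(-cy^{-s}-(b'-b)ny\right). $$
For every $y>0$, one of $y^{-s}$ and $ny$ is at least $n^{s/(s+1)}=n^\gamma$. This proves the lemma.
\end{proof}

\subsection{Wave packets in several variables}
Assume now that $\Lambda_k$ has separated scales. Fix $x\in\inte K$. For $0<\theta<1$ and $0<\epsilon<1/2$, define the bulk of the local spectrum by
$$ A_k'=\bigcup_\sigma\,[\Lambda_k^{\sigma,\epsilon},\theta b^\sigma(x)]. $$

\begin{lemma}\label{lem:volume}
For every $0<\eta<1$ one can choose $\theta$ and $\epsilon$ such that, for large $k$, we have $A_k'\subset A_k(x)$ and
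$$ (1-\eta)\rho(x)N\leq\frac{|A_k'|}{(2\pi)^d}\leq\frac{|A_k(x)|}{(2\pi)^d}\leq(1+\eta)\rho(x)N. $$
\end{lemma}

\begin{proof}
Let $\xi\in[\Lambda_k^{\sigma,\epsilon},\theta b^\sigma]$, and let $\alpha\in\Lambda_k^{\sigma,\epsilon}$ be the corresponding exponent. The integers $\alpha_j'=\lfloor|\xi_j|/b^\sigma_j\rfloor$ satisfy $\theta\alpha_j-1\leq\alpha_j'\leq\alpha_j$. Since $\Lambda_k$ is a lower set, $\alpha'\in\Lambda_k$. For large $k$, both $\alpha'$ and $(|\xi_1|,\ldots,|\xi_d|)$ are strictly decreasing in the order $\sigma$. Thus $A_k'\subset A_k(x)$, and the union defining $A_k'$ is disjoint.

The volume of $[\Gamma,b]$ is $2^d|\Gamma|\prod_jb_j$, and $\prod_jb_j^\sigma=\pi^d\rho_\sigma(x)$. Hence
$$ |A_k'|=(2\pi\theta)^d\sum_\sigma\rho_\sigma(x)|\Lambda_k^{\sigma,\epsilon}|,\qquad|A_k(x)|\leq(2\pi)^d\sum_\sigma\rho_\sigma(x)|\Lambda_k^\sigma|. $$
The lemma now follows from the definition of separated scales.
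\end{proof}

Let $Q_r$ be the closed cube with centre $x$ and side $2r$. The window
\begin{equation}\label{eq:chi}
\chi(y)=\prod_{j=1}^d\psi_\gamma\left(\frac{y_j-x_j}{r}\right)
\end{equation}
is positive in the interior of $Q_r$ and zero elsewhere, and $0\leq\chi\leq1=\chi(x)$.

\begin{proposition}\label{prop:packet}
Fix $\theta$ and $\epsilon$, and put $\gamma=1-\epsilon/2$. For every sufficiently small $r>0$, the following holds when $k$ is large. For each $\xi\in A_k'$ there is $p_\xi\in V_k$ such that
$$ \sup_{y\in K}\left|p_\xi(y)-\chi(y)e^{i\xi\cdot y}\right|\leq\exp\left(-N^{\epsilon/2}\right). $$
\end{proposition}

\begin{proof}
There are finitely many permutations, so it is enough to treat the part of $A'_k$ belonging to one of them. We take $\sigma$ to be the identity and drop it from the notation.

Choose $\theta<\theta'<1$. By \eqref{eq:outer} there is $h>0$ such that the sets $\tilde E_j=E_j(x)^h$ satisfy $\pi\omega_{\tilde E_j}(x_j)>\theta'b_j$. Take $r$ so small that \eqref{eq:usc} holds and that Lemma~\ref{lem:oneD} applies to $\tilde E_j$, $x_j$ and $\theta'b_j$ for each $j$.

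Let $\alpha\in\Lambda_k^{\sigma,\epsilon}$ be the exponent corresponding to $\xi$. For large $k$ we have
$$|\xi_j|\leq\theta b_j(\alpha_j+1)\leq\theta'b_j\alpha_j.$$
Put $f_j(t)=\psi_\gamma((t-x_j)/r)e^{i\xi_jt}$. Lemma~\ref{lem:oneD} gives polynomials $p_j$ of degree at most $\alpha_j$ with
$$ |p_j-f_j|\leq C\exp(-c\alpha_j^\gamma)\quad\text{on }\tilde E_j. $$
In particular $|p_j|\leq C$ on $\tilde E_j$. By the Bernstein--Walsh inequality, $|p_j(y_j)|\leq Ce^{C\alpha_j}$ for all $y\in K$.

The product $p_\xi(y)=\prod_jp_j(y_j)$ belongs to $V_k$, because $\Lambda_k$ is a lower set. We have
$$ p_\xi(y)-\chi(y)e^{i\xi\cdot y}=\sum_{j=1}^d\Big(\prod_{i<j}f_i(y_i)\Big)\big(p_j(y_j)-f_j(y_j)\big)\Big(\prod_{i>j}p_i(y_i)\Big). $$
Let $y\in K$. The $j$-th term vanishes unless $|y_i-x_i|<r$ for all $i<j$, and in that case $y_j\in\tilde E_j$ by \eqref{eq:usc}. Its modulus is therefore at most
$$ C\exp\left(-c\alpha_j^\gamma+C\alpha_{j+1}\right), $$
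where $\alpha_{d+1}=0$. Every coordinate of an element of a lower set is less than $N$. Hence
$$\alpha_{j+1}\leq N^{-\epsilon}\alpha_j\leq\alpha_j^{1-\epsilon}=o(\alpha_j^\gamma).$$
Since also $\alpha_j^\gamma\geq N^{3\epsilon/4}$, the proposition follows.
\end{proof}

\section{Equidistribution}\label{sec:equi}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta$ be the weak limit of a subsequence of $\beta_k(\nu_k)$. Fix $x\in\inte K$ and $0<\eta<1$, and choose $\theta$ and $\epsilon$ as in Lemma~\ref{lem:volume}. We claim that
\begin{equation}\label{eq:local}
\beta(Q_r)\geq(1-\eta)^{d+1}\rho(x)|Q_r|
\end{equation}
for all sufficiently small $r$.

Take $r$ as in Proposition~\ref{prop:packet}, with $Q_r\subset K$, and put $r'=(1-\eta)r$. By averaging over translations, some translate of the lattice $(\pi/r')\bbZ^d$ meets $A_k'$ in a set $\Gamma$ with
\begin{equation}\label{eq:count}
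|\Gamma|\geq(r'/\pi)^d|A_k'|\geq(1-\eta)^{d+1}\rho(x)|Q_r|N.
\end{equation}
Since $A_k'\subset[-CN,CN]^d$, we also have $|\Gamma|\leq CN^d$.

Let $(a_\xi)_{\xi\in\Gamma}$ be a unit vector and set $p=\sum a_\xi p_\xi$. On $K$, the polynomial $p$ differs from $\chi(y)\sum a_\xi e^{i\xi\cdot y}$ by at most
$$\tau_k=CN^d\exp(-N^{\epsilon/2}).$$
The exponentials are orthonormal for the normalized Lebesgue measure on $Q_{r'}$, so their sum has modulus at least one at some point of $Q_{r'}$. As $\chi$ has a positive minimum on $Q_{r'}$, we get for large $k$
$$ \|p\|_K\geq c,\qquad|p|\leq\tau_k\ \text{ on }K\setminus Q_r. $$
The first inequality shows that the $p_\xi$ span a subspace $S\subset V_k$ of dimension $|\Gamma|$. By \eqref{eq:BM} and homogeneity, every $p\in S$ satisfies
$$ \int_{K\setminus Q_r}|p|^2d\nu_k\leq C(L_k\tau_k)^2\int_K|p|^2d\nu_k, $$
and $L_k\tau_k\to0$. Extending an orthonormal basis of $S$ to one of $V_k$ gives
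$$ \beta_k(\nu_k)(Q_r)\geq(1-o(1))\,|\Gamma|/N. $$
Since $Q_r$ is closed, \eqref{eq:local} follows from \eqref{eq:count}.

By \eqref{eq:local} and the Lebesgue differentiation theorem, the absolutely continuous part of $\beta$ has density at least $\rho$ almost everywhere. Both $\beta$ and $\rho\,dx$ are probability measures, so they are equal. This proves the first assertion.

Next, let $\nu_k$ be the empirical measure of a configuration with Lebesgue constant $L_k'$. Then \eqref{eq:BM} holds with $L_k=\sqrt NL_k'$. The polynomials $\sqrt N\ell_i$ form an orthonormal basis, so $B_k(x_i,x_i)=N$ and $\beta_k(\nu_k)=\nu_k$. This proves the second bullet, which contains the first.

Finally, let $\nu_k$ be an optimal design. The Kiefer--Wolfowitz theorem \cite{KW} states that $B_k(x,x)\leq N$ on $K$. Hence \eqref{eq:BM} holds with $L_k=\sqrt N$. Since $\int B_k(x,x)\,d\nu_k=N$, we again have $\beta_k(\nu_k)=\nu_k$.
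\end{proof}

To prove sharpness we use Fekete configurations for a large external field.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $m=N^{\delta/2}$. Let $(x_1,\ldots,x_N)\in K^N$ maximize $|D|e^{mS}$, where $S$ is the sum of the first coordinates of the $N$ points. Each Lagrange polynomial is a quotient of two Vandermonde determinants, so maximality gives $|\ell_i|\leq e^{2m}$ on $K$. The Lebesgue constant is thus at most $Ne^{2m}\leq\exp(N^\delta)$ for large $k$. The first coordinate has mean zero under $\rho\,dx$. It therefore suffices to show that $\liminf S/N>0$ for these configurations.

Because $\Lambda_k$ is a lower set, $D$ does not change if each $x^\alpha$ is replaced by a product of monic polynomials in one variable of degrees $\alpha_1,\ldots,\alpha_d$. The monic Chebyshev polynomial of degree $n$ is bounded by $2^{1-n}$ on $[-1,1]$. Hadamard's inequality gives
\begin{equation}\label{eq:Had}
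|D|^2\leq N^N\prod_{\alpha\in\Lambda_k}4^{d-|\alpha|}.
\end{equation}

Let $\mu$ be the arcsine law on $[-1,1]$, and let $h_n(m)$ be the minimum of $\int|p(t)|^2e^{2mt}d\mu$ over monic polynomials of degree $n$. We have $\int\log|t-z|\,d\mu(t)\geq-\log2$ for all $z\in\bbC$. Jensen's inequality then gives
$$ h_n(m)\geq4^{-n},\qquad h_n(0)\geq4^{-n}. $$
Moreover, $\mu$ dominates a multiple of the uniform probability measure on $[1/2,1]$. Jensen's inequality for that measure gives $h_n(m)\geq e^{m-C(n+1)}$. For large $k$, it follows that $h_n(m)\geq e^{m/2}$ whenever $n\leq\sqrt m$.

Now integrate $|D|^2e^{2mS}$ against the product of arcsine laws on $K^N$. The result is $N!$ times a Gram determinant, which we evaluate in the basis of products of monic orthogonal polynomials. Let $N'$ be the number of $\alpha\in\Lambda_k$ with $\alpha_1\leq\sqrt m$. At the maximizer we obtain
$$ |D|^2e^{2mS}\geq N!\prod_{\alpha\in\Lambda_k}\Big(h_{\alpha_1}(m)\prod_{j\geq2}h_{\alpha_j}(0)\Big)\geq N!\,e^{mN'/2}\prod_{\alpha\in\Lambda_k}4^{-|\alpha|}. $$
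Comparing with \eqref{eq:Had}, we get $2mS\geq mN'/2-CN$.

There are at least $cL^{d-1}$ dyadic blocks with $|n|=L-d$ and $2^{n_1+1}\leq\sqrt m$, where $c$ depends on $\delta$. By \eqref{eq:size}, $N'\geq cN$. Since $m\to\infty$, this proves the theorem.
\end{proof}

\section{The Reproducing Kernel}\label{sec:kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Fix $x\in\inte K$ and $0<\eta<1$, and choose $\theta$ and $\epsilon$ as in Lemma~\ref{lem:volume}. Take $r$ as in Proposition~\ref{prop:packet}, and so small that $Q_r\subset K$ and $w\leq(1+\eta)w(x)$ on $Q_r$. Define
$$ \kappa'(y)=\frac1{(2\pi)^d}\int_{A_k'}e^{i\xi\cdot(y-x)}d\xi,\qquad a=\frac{|A_k'|}{(2\pi)^d}. $$
Then $\kappa'(x)=a$, and $\int_{\bbR^d}|\kappa'|^2=a$ by Plancherel's theorem. The distance to $V_k$ in the supremum norm on $K$ is a seminorm. Integrating the bound of Proposition~\ref{prop:packet} over $A_k'$, we find $p\in V_k$ with $\|p-\chi\kappa'\|_K=o(1)$. Hence
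\begin{equation}\label{eq:test}
p(x)=a+o(1),\qquad\|p\|^2_{L^2(\nu)}\leq(1+\eta)w(x)a+o(N).
\end{equation}

We first prove convergence in $L^1$. Since $B_k(x,x)\geq|p(x)|^2/\|p\|^2_{L^2(\nu)}$ and $\eta$ is arbitrary, \eqref{eq:test} and Lemma~\ref{lem:volume} give
$$ \liminf_{k\to\infty}\frac1Nw(x)B_k(x,x)\geq\rho(x)\quad\text{for all }x\in\inte K. $$
By dominated convergence, the positive part of $\rho(x)-w(x)B_k(x,x)/N$ tends to zero in $L^1(K)$. Both terms have integral one, so the negative part does as well.

Next, assume $K$ is convex. We compare nearby points by a dilation. Let $x$ and $x'$ have distance at least $h>0$ from the complement of $K$. Suppose $|x-x'|\leq(1-\lambda)h$, where $0<\lambda<1$. The map
$$ T(y)=x+\lambda(y-x')=\lambda y+(1-\lambda)\Big(x+\frac{\lambda(x-x')}{1-\lambda}\Big) $$
sends $K$ into $K$ and $x'$ to $x$. Since $\Lambda_k$ is a lower set, $q\circ T\in V_k$ for all $q\in V_k$. Therefore
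$$ |q(x)|^2\leq B_k(x',x')\int_K|q\circ T|^2d\nu\leq B_k(x',x')\,\lambda^{-d}\sup_K\frac{w}{w\circ T}\,\|q\|^2_{L^2(\nu)}. $$
This gives $B_k(x,x)\leq C_\lambda B_k(x',x')$, where $C_\lambda$ does not depend on $k$, $x$ or $x'$, and $C_\lambda\to1$ as $\lambda\to1$. The same holds with $x$ and $x'$ interchanged. Now average over $x'$ in a small ball around $x$, and use the convergence in $L^1$ and the continuity of $\rho/w$. It follows that \eqref{eq:diag} holds locally uniformly in $\inte K$.

It remains to prove \eqref{eq:offdiag}. Assume that \eqref{eq:diag} holds at $x$, and put $u=w(x)B_k(\cdot,x)$. Below, $k$ is large and $C$ does not depend on $\eta$. By the reproducing property, \eqref{eq:test} and Lemma~\ref{lem:volume},
\begin{align*}
\|u-p\|^2_{L^2(\nu)}&=w(x)^2B_k(x,x)-2w(x)\operatorname{Re}p(x)+\|p\|^2_{L^2(\nu)}\\
&\leq w(x)\big(\rho(x)N-(1-\eta)a\big)+o(N)\leq C\eta N.
\end{align*}
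The same bound holds with $\chi\kappa'$ in place of $p$. Since $\|u\|^2_{L^2(\nu)}=(1+o(1))w(x)\rho(x)N$, we conclude that
$$\int\chi^2|\kappa'|^2\geq(1-C\sqrt\eta)\rho(x)N.$$
As $(1-\chi)^2\leq1-\chi^2$, this yields
$$ \int_{\bbR^d}|\kappa'-\chi\kappa'|^2\leq a-\int\chi^2|\kappa'|^2\leq C\sqrt\eta\,N. $$
Finally, let $\kappa$ be defined as $\kappa'$, but with $A_k(x)$ in place of $A_k'$. By Plancherel's theorem and Lemma~\ref{lem:volume}, $\int|\kappa-\kappa'|^2\leq C\eta N$. Since $w$ is bounded from below, these estimates give $\int_K|u-\kappa|^2\leq C\sqrt\eta\,N$. Letting $\eta\to0$ proves \eqref{eq:offdiag}.
\end{proof}

\section{A Lower Bound for Sampling}\label{sec:sampling}
The idea is to test \eqref{eq:MZ} on two families of boxes with very different shapes. The corresponding spaces are almost orthogonal in $L^2(\nu)$. On the other hand, positivity of the Fej\'er kernel prevents them from being almost orthogonal on a small set of points.

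\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
In this proof the constants depend only on $K$ and $w$. Fix $x\in\inte K$ and an interval $E$ with $K\subset E^d$. Apply Lemma~\ref{lem:oneD} on $E$ at the points $x_1,\ldots,x_d$, with $\gamma=1/2$ and a common value of $b$. Fix a small $r$ with $Q_r\subset K$, let $\chi$ be given by \eqref{eq:chi}, and put
$$ u_\zeta(y)=\chi(y)e^{i\pi\zeta\cdot y/r},\qquad\zeta\in\bbZ^d. $$

Let $l=\lfloor\log_2k\rfloor-l_0$, where $l_0$ is a large constant. Define
$$ \mathcal N=\{n\in\bbN^d:\ |n|=l,\ n_j\geq l/(2d)\text{ for all }j\}, $$
and let $\Gamma$ be the union of the boxes $\{\zeta:|\zeta_j|<2^{n_j}\text{ for all }j\}$ over $n\in\mathcal N$. For $\zeta$ in the box of index $n$, we use Lemma~\ref{lem:oneD} in the $j$-th variable with degree $\alpha_j=\lceil\pi2^{n_j}/(rb)\rceil$. If $l_0$ is large enough, then $\alpha\in\Lambda_k$. Multiplying the approximants, we see that every $u_\zeta$ with $\zeta\in\Gamma$ is within $\exp(-k^c)$ of $V_k$, uniformly on $K$.

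Assume \eqref{eq:MZ}. Let $G$ and $\tilde G$ be the Gram matrices of $(u_\zeta)_{\zeta\in\Gamma}$ with respect to $\nu$ and $\sum_i\lambda_i\delta_{x_i}$, respectively. Parseval's identity on $Q_r$ gives $\|G\|\leq C$. Taking $p=1$ in \eqref{eq:MZ} gives $\sum_i\lambda_i\leq C$. Since $|\Gamma|\leq CN$, every combination of the $u_\zeta$ with a unit coefficient vector is within $o(1)$ of $V_k$ on $K$. Hence \eqref{eq:MZ} implies
\begin{equation}\label{eq:Gram}
\|\tilde G-G\|\leq C\varepsilon+o(1),\qquad\tilde G_{00}\geq c.
\end{equation}

Since $d\geq2$, we can choose subsets $\mathcal N_1,\mathcal N_2\subset\mathcal N$, each with at least $cl^{d-1}$ elements, whose mutual distance is at least $cl$. For $s=1,2$ define
$$ m_s(\zeta)=\sum_{n\in\mathcal N_s}\prod_{j=1}^d\left(1-2^{-n_j}|\zeta_j|\right)_+,\qquad\Phi_s(y)=\sum_\zeta m_s(\zeta)e^{i\pi\zeta\cdot y/r}. $$
Each $\Phi_s$ is a sum of Fej\'er kernels. Thus $\Phi_s\geq0$, and $\Phi_s(0)=2^l|\mathcal N_s|\geq cN$ by \eqref{eq:size}. The boxes of indices $n$ and $n'$ have at most $2^{d+l-|n-n'|_1/2}$ points in common. Summing over pairs of indices, we get
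\begin{equation}\label{eq:overlap}
\sum_\zeta m_s(\zeta)^2\leq CN,\qquad\sum_\zeta m_1(\zeta)m_2(\zeta)=o(N).
\end{equation}

Consider the following seminorm on matrices indexed by $\Gamma$:
$$ \|H\|_*^2=\sum_{\zeta,\zeta'}m_1(\zeta)m_2(\zeta')|H_{\zeta\zeta'}|^2. $$
All row and column sums of the matrix $(|H_{\zeta\zeta'}|^2)$ are at most $\|H\|^2$. By Schur's test and \eqref{eq:overlap}, $\|H\|_*^2\leq CN\|H\|^2$. In particular, \eqref{eq:Gram} gives
\begin{equation}\label{eq:diff}
\|\tilde G-G\|_*^2\leq C\varepsilon^2N+o(N).
\end{equation}

The entries of $G$ have the form $g(\zeta-\zeta')$, where $g$ is the square summable sequence of Fourier coefficients of $\chi^2w$ on $Q_r$. For each $\eta\in\bbZ^d$, the number $\sum_\zeta m_1(\zeta)m_2(\zeta-\eta)$ is a Fourier coefficient of the non-negative function $\Phi_1\Phi_2$. It is therefore largest for $\eta=0$. By \eqref{eq:overlap},
\begin{equation}\label{eq:cont}
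\|G\|_*^2=o(N).
\end{equation}

On the other hand, put $a_i=\lambda_i\chi(x_i)^2$, so that $\sum_ia_i=\tilde G_{00}\geq c$. Expanding the squares gives
$$ \|\tilde G\|_*^2=\sum_{i,i'}a_ia_{i'}\Phi_1(x_i-x_{i'})\Phi_2(x_{i'}-x_i). $$
Every term is non-negative. Keeping the diagonal terms and using the Cauchy--Schwarz inequality, we obtain
$$ \|\tilde G\|_*^2\geq cN^2\sum_ia_i^2\geq cN^2/M. $$
Together with \eqref{eq:diff} and \eqref{eq:cont}, this shows that $N/M\leq C\varepsilon^2+o(1)$, where the last term does not depend on the points or the weights. The theorem follows.
\end{proof}

\end{document}
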